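\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sG}{\mathsf G}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant tori and the two-body problem\\ in Wheeler--Feynman electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wheeler--Feynman electrodynamics has non circular bound states. If the speed of light is large, every nondegenerate two dimensional torus generated by a planar relative periodic orbit of $N$ Coulomb charges persists, whatever its frequencies. The proof treats time translations and rotations as commuting flows, and removes the obstructions of a Lyapunov--Schmidt scheme by means of conservation laws. We apply the result to two charges in $\R^3$ in the weakly relativistic regime. Initial positions and velocities whose Coulomb motion has no collision give rise to a global solution. For bound data this solution is unique among slow motions, and for elliptic data it is a precessing ellipse. A second application gives pulsating atoms with any number of electrons.
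\end{abstract}

\section{Introduction}

In 1949 Wheeler and Feynman \cite{WF49}, following Schwarzschild, Tetrode and Fokker \cite{Fok29}, formulated classical electrodynamics as a theory of point charges without self-interaction. Each charge is driven by half the retarded plus half the advanced Li\'enard--Wiechert field of the others. The theory is Poincar\'e invariant and has no divergences. However, its equations of motion contain delays and advances which depend on the solution, and it is not clear that they can be solved.

Two questions are basic, already for two particles in space. Are there bound motions besides the circular orbits of Sch\"onberg and Schild \cite{Sch46,Sch63}? Given positions and velocities at one instant, is there a solution for all times? To our knowledge both have remained open.

Here we answer both affirmatively when the speed of light $c$ is large, or equivalently when the motion is slow. Our main theorem continues invariant tori of the Coulomb $N$-body problem to the Wheeler--Feynman equations. For two charges it applies to every Kepler ellipse of eccentricity in $(0,1)$. We also show that all collision free Coulomb data give a global solution, and that for bound data it is unique in a natural class.

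The idea comes from the proof by Bambusi and Bardelle \cite{BB08} of a version for PDEs of Nekhoroshev's theorem \cite{N94}. They obtain a torus invariant under several commuting flows from a periodic orbit of a linear combination of these flows, so that no KAM iteration is needed. They first solve an equation containing artificial terms, and then show from the conserved quantities that these terms vanish (for ODEs see also \cite{MF03}).

Three points need new arguments. First, there is no phase space, and the conserved quantities are functionals of whole pieces of trajectory. Second, accelerations are evaluated at times depending on the unknown, so that differentiating the equations loses a derivative. Third, the center of mass does not decouple, and it resonates with the slow precession of the ellipse. We remove this resonance using the conservation law of Lorentz boosts. Since the Kepler problem has no twist in the direction of the precession, we also reverse the choice of \cite{BB08}: the integrals are prescribed and the frequencies are unknown.

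Earlier existence theorems for the Wheeler--Feynman equations concern repelling charges on a line \cite{Dri79,Bau97,DH16}, or extended charges on finite time intervals \cite{BDD13}. Almost circular orbits were studied at the linear level in \cite{AvB72}, and a variational boundary value problem was proposed in \cite{DL09}. Weakly relativistic solutions of the purely retarded problem were obtained by iteration in \cite{Zh91}.

The persistence of nondegenerate periodic orbits and of hyperbolic orbits under functional perturbations, with applications to models of delayed electrodynamics, is proved in \cite{YGL22,GLY23}. Kepler ellipses do not satisfy the hypotheses of those works. From that literature we borrow the practice of propagating bounds in a strong norm while working in a weaker topology. The exponential weights used for uniqueness are standard for small delays, see e.g.\ \cite{Chi03}.

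We do not treat velocities comparable with $c$, and we do not prove uniqueness for unbounded motions.

Section \ref{stat} contains the persistence theorem and Section \ref{proof} its proof. The two-body problem and the pulsating atoms are treated in Section \ref{appl}.

\section{Statement of the main result}\label{stat}

Put $\e=1/c$. Consider $N\ge2$ particles with masses $m_j>0$, charges $e_j$ and positions $x_j(t)\in\R^3$. Write $v_j=\dot x_j$ and $\gamma_j=(1-\e^2|v_j|^2)^{-1/2}$. For $j\ne k$, the advanced and retarded times $s=s^\pm_{jk}(t)$ are defined by
\begin{equation}\label{cone}
s=t\pm\e|x_j(t)-x_k(s)| .
\end{equation}
Let $d=x_j(t)-x_k(s)$, $R=|d|$, $n=d/R$ and $b=\e v_k(s)$. In Gaussian units the Li\'enard--Wiechert field and the Lorentz force are
\begin{align}
E^\pm_{jk}&=e_k\,\frac{(1-|b|^2)(n\pm b)+\e^2R\; n\times\big((n\pm b)\times\ddot x_k(s)\big)}{R^2(1\pm n\cdot b)^3},\label{LW}\\
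f^\pm_{jk}&=e_j\big(E^\pm_{jk}\mp\e\, v_j\times(n\times E^\pm_{jk})\big).\nonumber
\end{align}
The Wheeler--Feynman equations are
\begin{equation}\label{WF}
\Ec_j:=\frac{d}{dt}(m_j\gamma_jv_j)-\frac12\sum_{k\ne j}(f^+_{jk}+f^-_{jk})=0,\qquad j=1,\dots,N .
\end{equation}
A \emph{solution} is a collision free $C^2$ curve, defined for all $t\in\R$, with $\sup|v_j|<c$, which satisfies \eqref{WF}. The Poincar\'e group maps solutions to solutions. For $\e=0$ one has the Coulomb system
\begin{equation}\label{coul}
\ddot x=a^0(x),\qquad a_j^0(x)=\sum_{k\ne j}\frac{e_je_k}{m_j}\,\frac{x_j-x_k}{|x_j-x_k|^3}.
\end{equation}

We consider motions in a plane, which we identify with $\C$. We allow a discrete symmetry, so the configuration space $\mathcal V$ is one of the following:
\begin{itemize}
\item[(a)] $\mathcal V=\C^N$;
\item[(b)] $\mathcal V=\{x\in\C^N:\ x_{j'}=e^{2\pi i/\nu}x_j\ \forall j\}$, where $\nu\ge2$ and $j\mapsto j'$ is a permutation preserving masses and charges.
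\end{itemize}
Let $M=\sum m_j$ and $\one=(1,\dots,1)$. We split $x=y+X\one$, where $X=M^{-1}\sum m_jx_j$. Thus $y$ belongs to $\Yc:=\{y\in\mathcal V:\sum m_jy_j=0\}$, and in case (b) one has $X=0$. We use the scalar product $(y,\tilde y)_m=\sum m_j\,\mathrm{Re}(\bar y_j\tilde y_j)$.

On $\Yc\times\Yc$ the Coulomb system has the two commuting integrals
\[
H(y,v)=\frac12(v,v)_m+\sum_{j<k}\frac{e_je_k}{|y_j-y_k|},\qquad J(y,v)=(iy,v)_m ,
\]
with vector fields $X_H=(v,a^0(y))$ and $X_J=(iy,iv)$. Consider a collision free solution of \eqref{coul} of the form
\begin{equation}\label{ref}
y_0(t)=e^{i\varpi_0t}u_0(\omega_0t),\qquad u_0:\T\to\Yc,\qquad |\varpi_0|<\omega_0 ,
\end{equation}
where $\T=\R/2\pi\mathbb Z$. The last inequality is only a normalization, since a factor $e^{il\tau}$, $l\in\mathbb Z$, can be absorbed in $u_0(\tau)$. Put $T_0=2\pi/\omega_0$ and $z_0=(y_0(0),\dot y_0(0))$. We assume the following.

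\medskip
\noindent{\it (A.1) The vectors $X_H(z_0)$ and $X_J(z_0)$ are independent, i.e.\ $y_0$ is not a rigid rotation.}
\medskip

Let $\Phi^t$ be the flow of $X_H$, and let $\mathcal M$ be the differential of $e^{-i\varpi_0T_0}\Phi^{T_0}$ at its fixed point $z_0$. The map $\mathcal M$ fixes $X_H$ and $X_J$, and it preserves $dH$ and $dJ$.

\medskip
\noindent{\it (A.2) The map induced by $\mathcal M$ on $(\ker dH\cap\ker dJ)/\mathrm{span}(X_H,X_J)$ does not have the eigenvalue $1$.}

\begin{remark}\label{void}
(A.2) is Nekhoroshev's nonresonance condition for the torus swept out by $z_0$ under the two flows. If $\dim_\C\Yc=1$, the quotient is trivial and (A.2) holds automatically.
\end{remark}

\begin{theorem}\label{main}
Let $\mathcal A$ be a compact subset of $C^2(\T;\Yc)\times\R^2$ formed by triples $(u_0,\omega_0,\varpi_0)$ as in \eqref{ref} which satisfy (A.1) and (A.2). There exist $\e_*>0$ and $C$ such that, for $0<\e<\e_*$ and every triple in $\mathcal A$, the equations \eqref{WF} have a solution
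\begin{equation}\label{sol}
x(t)=e^{i\varpi t}\hat u(\omega t),\qquad \hat u\in C^{2,1}(\T;\mathcal V),
\end{equation}
with
\[
\|\hat u-u_0\|_{C^{2,1}}+|\omega-\omega_0|+|\varpi-\varpi_0|\le C\e .
\]
\end{theorem}

\begin{remark}
The solutions $e^{i(\varpi t+\phi_2)}\hat u(\omega t+\phi_1)$, $\phi\in\T^2$, form a two dimensional torus in the space of trajectories. Time translation acts on it as the linear flow with frequencies $(\omega,\varpi)$. No arithmetic condition is imposed on these frequencies.
\end{remark}

\section{Proofs}\label{proof}

For $B\ge1$ let $\Sc_B$ be the set of $C^2$ curves $x:\R\to\R^{3N}$ with $|\dot x|,|\ddot x|\le B$. Let $\Sc_B^+$ be the subset on which $\ddot x$ is also $B$-Lipschitz. Put $r(t)=\min_{j\ne k}|x_j(t)-x_k(t)|$. In the first two subsections, constants depend only on $B$, the masses and the charges, and $\e$ is small in terms of these.

\subsection{Estimates of the force}

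One has $\frac d{dt}(\gamma_jv_j)=\Gamma_j\ddot x_j$, where the matrix $\Gamma_j=I+O(\e^2)$ is a smooth function of $\e v_j$. Define $a[x]$ by
\begin{equation}\label{acc}
\Ec_j=m_j\Gamma_j\,(\ddot x_j-a_j[x]).
\end{equation}
Then \eqref{WF} reads $\ddot x=a[x]$.

\begin{lemma}\label{force}
Let $x\in\Sc_B^+$.
\begin{itemize}
\item[(i)] On the set $\{r>1/B\}$ the function $a[x]-a^0(x)$ is locally Lipschitz. It is bounded by $C\e$, and so is its derivative.
\item[(ii)] Let $\tilde x\in\Sc_B$ and $\delta=x-\tilde x$. If all mutual distances in $x$ and in $\tilde x$ stay in $[1/B,B]$, then
\[
|a[x](t)-a[\tilde x](t)|\le C\sup_{|t'-t|\le C\e}\big(|\delta|+|\dot\delta|+\e^2|\ddot\delta|\big)(t').
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\e B<1$, equation \eqref{cone} has a unique solution. With $d_0=x_j(t)-x_k(t)$ one has
\begin{equation}\label{delay}
|s-t|=\e R,\qquad |d-d_0|\le\e BR,\qquad \dot s=\frac{1\pm\e n\cdot v_j(t)}{1\pm\e n\cdot v_k(s)}=1+O(\e).
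\end{equation}
By \eqref{LW}, $a_j[x]$ is a sum, over $k$ and the two signs, of terms
\begin{equation}\label{form}
A_1\big(d,\e v_j(t),\e v_k(s)\big)+\e^2A_2\big(d,\e v_j(t),\e v_k(s)\big)\,\ddot x_k(s).
\end{equation}
Here $A_1$ and $A_2$ are smooth, and homogeneous in $d$ of degrees $-2$ and $-1$. The sum of the terms $A_1(d_0,0,0)$ is $a_j^0$.

By \eqref{delay}, both $d-d_0$ and its derivative $v_k(t)-\dot s\,v_k(s)$ are $O(\e R)$. The functions $\e v_j(t)$, $\e v_k(s)$ and $\e^2\ddot x_k(s)$ are $O(\e)$, together with their derivatives. Since $R\ge1/(2B)$, the homogeneity gives (i).

For (ii), let $\tilde s$ be the solution of \eqref{cone} for $\tilde x$. Subtracting the two equations gives $|s-\tilde s|\le2\e(|\delta_j(t)|+|\delta_k(\tilde s)|)$. Moreover, for the derivatives of order $l=0,1,2$,
\[
|x_k^{(l)}(s)-\tilde x_k^{(l)}(\tilde s)|\le B|s-\tilde s|+|\delta_k^{(l)}(\tilde s)|.
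\]
Inserting these bounds in \eqref{form} proves (ii).
\end{proof}

\subsection{Conservation laws}

The conservation laws of \eqref{WF} are classical \cite{WF49,DS54}. We need them with error estimates, and for curves which are not solutions.

\begin{lemma}\label{cons}
To each $x\in\Sc_B$ one can associate a scalar $\sE(t)$ and vectors $\sP(t),\sJ(t),\sG(t)$, defined when $r(t)\ge1/B$, with the following properties. They are covariant under time translations and under rotations about the origin. They are continuous with respect to locally uniform $C^2$ convergence of $x$. They satisfy
\begin{equation}\label{laws}
\begin{aligned}
\dot\sE&=\sum v_j\cdot\Ec_j, &\qquad \dot\sP&=\sum\Ec_j,\\
\dot\sJ&=\sum x_j\times\Ec_j, & \dot\sG&=\sP+\e^2\sum(v_j\cdot\Ec_j)\,x_j ,
\end{aligned}
\end{equation}
and
\begin{equation}\label{EP}
\sE=Mc^2+\frac12\sum m_j|v_j|^2+\sum_{j<k}\frac{e_je_k}{|x_j-x_k|}+O(\e),\qquad \sP=M\dot X+O(\e).
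\end{equation}
If at time $t$ all mutual distances are also at most $B$, then
\begin{equation}\label{GJ}
\sG=\e^2\sE X+O(\e),\qquad \sJ=X\times\sP+\sum m_j(x_j-X)\times v_j+O(\e).
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates $(ct,x)$ and the Minkowski product $(\cdot|\cdot)$ of signature $(-+++)$. Let $F^\pm_{jk}=(\e v_j\cdot f^\pm_{jk},f^\pm_{jk})$ be the four-force per unit time. Fix $j<k$ and a sign, and put
\[
Y(t)=(ct,x_j(t)),\qquad Z(t)=(cs,x_k(s)),\qquad W=Y-Z,
\]
where $s=s^\pm_{jk}(t)$. The vector $W$ is null, so $\rho:=(W|\dot Y)=(W|\dot Z)$, and $\pm\rho>0$. Put also $\alpha=(\dot Y|\dot Z)$.

The Li\'enard--Wiechert potential of particle $k$ at $Y$ is $A=\pm e_k\dot Z/\rho$. When the field point is moved, the parameter of the source point has gradient $W/\rho$. Hence $\rho$ has gradient $\dot Z+(\dot\rho-\alpha)W/\rho$, where we used $\dot\rho=\alpha-(\dot Z|\dot Z)+(W|\ddot Z)$. The Lorentz force $\e e_j\big(\nabla(A|\dot Y)-\frac d{dt}A\big)$ is therefore
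\[
F^\pm_{jk}(t)=\pm\e e_je_k\left\{\Big[\frac{(\ddot Z|\dot Y)}{\rho^2}-\frac{\alpha(\dot\rho-\alpha)}{\rho^3}\Big]W-\frac{\alpha\dot Z}{\rho^2}-\frac d{dt}\frac{\dot Z}{\rho}\right\}.
\]
Exchanging the two particles reverses $W$, $\rho$ and the sign $\pm$. This gives
\[
\dot s\,F^\mp_{kj}(s)=\pm\e e_je_k\left\{\Big[\frac{(\ddot Y|\dot Z)}{\rho^2}-\frac{\alpha(\dot\rho+\alpha)}{\rho^3}\Big]W+\frac{\alpha\dot Y}{\rho^2}-\frac d{dt}\frac{\dot Y}{\rho}\right\}.
\]
The two square brackets add up to $\frac d{dt}(\alpha/\rho^2)$.

Let $\xi$ be a Killing field of Minkowski space. Its derivative is a constant antisymmetric map. Therefore $\chi:=(W|\xi(Y))=(W|\xi(Z))$, and
\[
\dot\chi=(\dot Y|\xi(Z))-(\dot Z|\xi(Y)),\qquad \Big(\dot Z\Big|\frac d{dt}\xi(Y)\Big)+\Big(\dot Y\Big|\frac d{dt}\xi(Z)\Big)=0 .
\]
It follows that $(F^\pm_{jk}(t)|\xi(Y))+\dot s\,(F^\mp_{kj}(s)|\xi(Z))=\dot\Pi^\pm_{jk}$, where
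\[
\Pi^\pm_{jk}=\pm\e e_je_k\left[\frac{\alpha\chi}{\rho^2}-\frac{(\dot Z|\xi(Y))+(\dot Y|\xi(Z))}{\rho}\right].
\]
Let $\xi_j(t)=\xi(ct,x_j(t))$, and define
\[
Q_\xi(t)=\sum_j\big(m_j\gamma_j(c,v_j)\,\big|\,\xi_j\big)-\frac12\sum_{j<k}\sum_\pm\left[\Pi^\pm_{jk}(t)-\int_t^{s^\pm_{jk}(t)}(F^\mp_{kj}|\xi_k)\,dt'\right].
\]
The derivative of the square bracket is $(F^\pm_{jk}|\xi_j)+(F^\mp_{kj}|\xi_k)$, with both terms evaluated at time $t$. Thus
\[
\dot Q_\xi=\sum_j\big((\e v_j\cdot\Ec_j,\Ec_j)\,\big|\,\xi_j\big).
\]
For $\ell\in\R^3$ set
\[
\sE=-Q_{(c,0)},\quad \ell\cdot\sP=Q_{(0,\ell)},\quad \ell\cdot\sJ=Q_{(0,\ell\times x)},\quad \ell\cdot\sG=t\,\ell\cdot\sP-Q_{(\e\ell\cdot x,\,t\ell)} .
\]
Then \eqref{laws} holds. Continuity and covariance are clear from the formula for $Q_\xi$, since $-\ell\cdot\sG(t)$ is the charge of the boost centered at time $t$.

We turn to the estimates. One has $\alpha=-c^2(1+O(\e))$ and $\rho=\pm cR(1+O(\e))$. Each integral extends over an interval of length $\e R$, on which the force is $O(1/R)$ and the time component of $F^\mp_{kj}$ is $O(\e/R)$.

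For $\xi=(c,0)$ this gives $\Pi^\pm_{jk}=e_je_k/R+O(\e)$, and integrals of size $O(\e)$. If the components of $\xi$ are $O(1)$ at the points involved, then both $\Pi^\pm_{jk}$ and the integrals are $O(\e)$. This proves \eqref{EP}.

When the distances are bounded, the last observation applies also to the rotations about $X(t)$ and to the boosts centered at $(ct,X(t))$. By linearity in $\xi$, their charges are $\ell\cdot(\sJ-X\times\sP)$ and $\ell\cdot(\e^2\sE X-\sG)$. Their kinetic parts are $\ell\cdot\sum m_j\gamma_j(x_j-X)\times v_j$ and $-\ell\cdot\sum m_j\gamma_j(x_j-X)=O(\e^2)$. This proves \eqref{GJ}.
\end{proof}

\subsection{The modified equations}

From now on constants may depend on $\mathcal A$. We denote by $\langle\cdot\rangle$ the mean over a period. We look for
\begin{equation}\label{ans}
x(t)=e^{i\varpi t}(u+\eta\one)(\omega t),\qquad u=u_0+w:\T\to\Yc,\qquad \eta:\T\to\C ,
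\end{equation}
with $\eta=0$ in case (b). On such curves $d/dt$ acts as $D:=\omega\partial_\tau+i\varpi$.

Fix $B$ and $\delta_0>0$ with the following property. Whenever $(w,\eta,\omega-\omega_0,\varpi-\varpi_0)$ has norm at most $\delta_0$ in $C^{2,1}\times C^{2,1}\times\R^2$, the curve \eqref{ans} lies in $\Sc_B^+$, its mutual distances lie in $[2/B,B]$, and $|\varpi|/\omega$ stays away from $1$. By covariance and Lemma \ref{force}(i),
\begin{equation}\label{gh}
a[x](t)-a^0(x(t))=e^{i\varpi t}(g+h\one)(\omega t),\qquad \|g\|_{C^{0,1}}+\|h\|_{C^{0,1}}\le C\e ,
\end{equation}
with $g:\T\to\Yc$ and $h:\T\to\C$. In case (b), $h=0$.

We introduce unknown constants $\beta_1,\beta_2\in\R$ and $\beta_3\in\C$, and replace \eqref{WF} by
\begin{align}
D^2u&=a^0(u)+g+\beta_1Du+\beta_2\,iu ,\label{m1}\\
D^2\eta&=h+\beta_3,\qquad \langle e^{-i\varpi t}\sG\rangle=0 .\label{m2}
\end{align}
In case (b) we omit \eqref{m2} and put $\beta_3=0$. The terms with $\beta_1$ and $\beta_2$ are a friction and a torque.

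The mean of the first equation in \eqref{m2} cannot be used to determine $\langle\eta\rangle$, because this would require dividing by $\varpi^2$, which may be arbitrarily small. The condition on $\sG$ takes its place.

\begin{lemma}\label{beta}
Fix $K$. Suppose that \eqref{m1} and \eqref{m2} hold, and that $(w,\eta,\omega-\omega_0,\varpi-\varpi_0)$ has norm at most $K\e$. If $\e$ is small enough, then $\beta=0$, and so $x$ solves \eqref{WF}.
\end{lemma}

\begin{proof}
The equations say that $\ddot x-a[x]=\beta_1\dot y+\beta_2\,iy+\beta_3e^{i\varpi t}\one$. By \eqref{acc},
\[
\Ec_j=m_j\big(\beta_1\dot y_j+\beta_2\,iy_j+\beta_3e^{i\varpi t}\big)+O(\e^2|\beta|).
\]
The function $\sE$ and the component of $\sJ$ normal to the plane have period $2\pi/\omega$. Hence their derivatives have zero mean. Since $X$ and $\dot X$ are $O(\e)$, \eqref{laws} gives
\[
\big\langle(\dot y,\beta_1\dot y+\beta_2iy)_m\big\rangle=O(\e|\beta|),\qquad \big\langle(iy,\beta_1\dot y+\beta_2iy)_m\big\rangle=O(\e|\beta|).
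\]
The matrix on the left is $O(\e)$-close to the Gram matrix of the functions $\dot y_0$ and $iy_0$, which is invertible by (A.1). Thus $|\beta_1|+|\beta_2|\le C\e|\beta|$. This settles case (b).

In case (a), regard the planar components of $\sP$ and $\sG$ as complex numbers. The functions $e^{-i\varpi t}\sP$ and $e^{-i\varpi t}\sG$ are periodic. Call their means $\hat\sP$ and $\hat\sG$. Since $\sum m_jy_j=0$, \eqref{laws} gives
\[
i\varpi\hat\sP=M\beta_3+O(\e^2|\beta|),\qquad i\varpi\hat\sG=\hat\sP+O(\e^2|\beta|).
\]
Now $\hat\sG=0$ by \eqref{m2}, so $\beta_3=O(\e^2|\beta|)$. Altogether $|\beta|\le C\e|\beta|$, whence $\beta=0$.
\end{proof}

Let $U=(w,\omega-\omega_0,\varpi-\varpi_0,\beta_1,\beta_2)$. Define $\mathcal F(U)$ as the list of the five quantities
\begin{gather*}
D^2u-a^0(u)-\beta_1Du-\beta_2\,iu,\\
H(u,Du)\big|_{\tau=0}-H(z_0),\qquad J(u,Du)\big|_{\tau=0}-J(z_0),\\
\langle(w,u_0')_m\rangle,\qquad \langle(w,iu_0)_m\rangle .
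\end{gather*}
Near the origin, $\mathcal F$ is a smooth map from $C^{2,1}\times\R^4$ to $C^{0,1}\times\R^4$, and also from $C^2\times\R^4$ to $C^0\times\R^4$. Moreover $\mathcal F(0)=0$.

\begin{lemma}\label{lin}
$\Lambda:=d\mathcal F(0)$ is an isomorphism for both pairs of spaces.
\end{lemma}

\begin{proof}
Up to a compact operator, $\Lambda$ is the direct sum of $\omega_0^2\partial_\tau^2-1$ and the identity of $\R^4$. So it is enough to prove injectivity.

Let $(w,\hat\omega,\hat\varpi,\beta_1,\beta_2)\in\ker\Lambda$. Then $w$ is smooth. Consider the curves
\[
y_\lambda(t)=e^{i(\varpi_0+\lambda\hat\varpi)t}(u_0+\lambda w)\big((\omega_0+\lambda\hat\omega)t\big),
\]
and let $\zeta=\partial_\lambda y_\lambda|_{\lambda=0}$. It satisfies
\[
\ddot\zeta=da^0(y_0)\zeta+\beta_1\dot y_0+\beta_2\,iy_0 .
\]
The functions $H$ and $J$ are periodic along $y_\lambda$ and constant along $y_0$. Hence $dH(\zeta,\dot\zeta)$ and $dJ(\zeta,\dot\zeta)$ have period $T_0$. Their derivatives are the scalar products of $\beta_1\dot y_0+\beta_2iy_0$ with $\dot y_0$ and with $iy_0$. Taking means and using (A.1), we get $\beta_1=\beta_2=0$.

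Thus $\zeta$ solves the variational equation. By the second and third components of $\mathcal F$, the vector $\zeta_0=(\zeta(0),\dot\zeta(0))$ lies in $\ker dH\cap\ker dJ$.

Let $T_\lambda=2\pi/(\omega_0+\lambda\hat\omega)$ and $\Theta_\lambda=(\varpi_0+\lambda\hat\varpi)T_\lambda$. Differentiating the identity $e^{-i\Theta_\lambda}(y_\lambda,\dot y_\lambda)(T_\lambda)=(y_\lambda,\dot y_\lambda)(0)$ at $\lambda=0$ gives
\[
\mathcal M\zeta_0-\zeta_0=(\partial_\lambda\Theta)X_J-(\partial_\lambda T)X_H .
\]
By (A.2), $\zeta_0\in\mathrm{span}(X_H,X_J)$, so the left hand side vanishes. By (A.1), $\hat\omega=\hat\varpi=0$. It follows that $w$ is a linear combination of $u_0'$ and $iu_0$. The last two components of $\mathcal F$ now give $w=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

Since $|\varpi|/\omega$ stays away from $1$, the operator $D$ is invertible on functions of zero mean. On such functions $D^{-2}$ is uniformly bounded from $C^{0,1}$ to $C^{2,1}$ and from $C^0$ to $C^2$. Define $\mathcal T(U,\eta)=(\tilde U,\tilde\eta)$ by
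\begin{align*}
\tilde U&=U-\Lambda^{-1}\big(\mathcal F(U)-(g,0)\big),\\
\tilde\eta&=D^{-2}\big(h-\langle h\rangle\big)-M^{-1}\big\langle e^{-i\varpi t}(\sG-MX)\big\rangle ,
\end{align*}
where $g$, $h$, $\sG$ and $X$ are computed on the curve \eqref{ans}. In case (b) the second line is omitted.

Let $\mathcal C$ be the closed ball of radius $K\e$ in $C^{2,1}\times\R^4\times C^{2,1}$, and suppose $K\e\le\delta_0$. By \eqref{EP} and \eqref{GJ}, $\sG-MX=O(\e)$. Together with \eqref{gh} and Taylor's formula for $\mathcal F$, this gives
\[
\|\mathcal T(U,\eta)\|\le C_1(\e+K^2\e^2)\qquad\text{on }\mathcal C .
\]
The constant $C_1$ is independent of $K$, and it is uniform on $\mathcal A$ by compactness. Take $K=2C_1$ and $\e$ small. Then $\mathcal T$ maps $\mathcal C$ into itself.

In the $C^2$ topology, $\mathcal C$ is compact and convex. By Lemmas \ref{force}(ii), \ref{cons} and \ref{lin}, $\mathcal T$ is continuous for this topology, jointly in $(U,\eta)$ and in the reference triple. Schauder's theorem gives a fixed point.

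A fixed point satisfies \eqref{m1}. Since $\langle e^{-i\varpi t}X\rangle=\langle\eta\rangle$, it also satisfies \eqref{m2}, with $\beta_3=-\langle h\rangle-\varpi^2\langle\eta\rangle$. By Lemma \ref{beta}, every fixed point is a solution of \eqref{WF}. \qed

\section{Applications}\label{appl}

\subsection{The two-body problem}

Let $N=2$, with motion in $\R^3$. Put $\kappa=e_1e_2\ne0$, $\mu=m_1m_2/M$ and $q=x_1-x_2$. A \emph{datum} is a point $p=(x_1,x_2,v_1,v_2)\in\R^{12}$, prescribed at $t=0$. Its internal energy and angular momentum are
\[
H=\frac\mu2|\dot q|^2+\frac\kappa{|q|},\qquad L=\mu|q\times\dot q| .
\]
Let $\Dc$ be the set of data whose Coulomb motion has no collision, namely $q\ne0$, and $L>0$ if $\kappa<0$. Let $\Dc_b\subset\Dc$ be the set of data with $H<0$. Let $\Dc_e\subset\Dc_b$ be the set of those whose Kepler orbit is not a circle.

\begin{theorem}\label{two}
Let $\Kc\subset\Dc$ be compact. There exists $B_0$, and for every $B\ge B_0$ there exists $\e_*>0$, such that the following holds for $0<\e<\e_*$ and $p\in\Kc$.
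\begin{itemize}
\item[1.] The equations \eqref{WF} have a solution $x\in\Sc^+_{B_0}$ with datum $p$ and $|q|\ge1/B_0$.
\item[2.] If $\Kc\subset\Dc_b$, this is the only solution with datum $p$ which belongs to $\Sc_B$ and satisfies $|q|\ge1/B$.
\item[3.] If $\Kc\subset\Dc_e$, then in a suitable inertial frame the solution is planar and has the form \eqref{sol}, with $\hat u$ at distance $O(\e)$ from a Kepler ellipse. The angle of precession per radial period, $\Theta=2\pi\varpi/\omega$, is a continuous function of $p$, and
\begin{equation}\label{prec}
\Theta=\frac{\pi\kappa^2}{c^2L^2}+O(c^{-3}).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Part 1.} Here too we modify the equations and remove the modification by Lemma \ref{cons}.

One has $H\ge L^2/(2\mu|q|^2)+\kappa/|q|$. Hence there are $\delta>0$, $r_*\in(0,\frac12)$ and $v_*$, depending only on $\Kc$, with the following property. Suppose that the values of $H$ and $\dot X$ at some state are within $\delta$ of those of a datum in $\Kc$, and that the same is true of $L$ in case $|q|\le1$. Then this state satisfies
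\begin{equation}\label{inside}
|q|>2r_*,\qquad |\dot x|<v_*/2 .
\end{equation}
Choose smooth cutoffs with $\theta_0=0$ on $[0,r_*/2]$, $\theta_0=1$ on $[r_*,\infty)$, $\theta_1=1$ on $[0,v_*]$ and $\theta_1=0$ on $[2v_*,\infty)$. Given $x\in\Sc^+_{B_0}$, let $\tilde x$ be the solution with datum $p$ of the ordinary differential equation
\[
\ddot{\tilde x}=\theta_1(|\dot{\tilde x}|)\big[\theta_0(|\tilde q|)\,a^0(\tilde x)+\varphi(t)\big],\qquad \varphi:=\theta_0(|q|)\big(a[x]-a^0(x)\big).
\]
Then $|\dot{\tilde x}|\le2v_*$. If $\|\varphi\|_{C^{0,1}}\le1$, then $\ddot{\tilde x}$ and its Lipschitz constant are bounded in terms of $\Kc$ alone.

Take $B_0$ larger than these bounds, than $2/r_*$, and than $\max_\Kc|q|$. By Lemma \ref{force}(i), $\|\varphi\|_{C^{0,1}}\le1$ for small $\e$. So $x\mapsto\tilde x$ maps the set of curves in $\Sc^+_{B_0}$ with datum $p$ into itself. For locally uniform $C^2$ convergence this set is convex and compact, and the map is continuous. By the Schauder--Tychonoff theorem there is a fixed point $x$. It satisfies $\ddot x=\theta_1\theta_0\,a[x]$.

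Let $I\ni0$ be the maximal open interval on which $|q|>r_*$ and $|\dot x|<v_*$. On $I$ the equations \eqref{WF} hold. By \eqref{laws}, the quantities
\[
\sE,\qquad \sP,\qquad \mathsf S:=\sJ-\frac{\sG\times\sP}{\e^2\sE}
\]
are constant on $I$. By \eqref{EP}, $H$ and $\dot X$ stay within $O(\e)$ of their initial values. By \eqref{GJ}, $\mathsf S=\mu\,q\times\dot q+O(\e)$ whenever $|q|\le B_0$, and in particular at $t=0$. Therefore \eqref{inside} holds throughout $I$, and so $I=\R$.

\medskip
\emph{Part 2.} Let $x$ be the solution of part 1, and let $\tilde x$ be another solution in the stated class. By \eqref{laws} and \eqref{EP}, along both of them $H\le H(p)/2<0$ for small $\e$. So both have $|q|\le2|\kappa/H(p)|$, and we may assume that this is at most $B_0$.

Put $\delta=x-\tilde x$ and $\mathcal N=\sup_te^{-\lambda|t|}|\ddot\delta(t)|$, which is finite. Since $\delta(0)=\dot\delta(0)=0$, one has $|\dot\delta|\le\mathcal Ne^{\lambda|t|}/\lambda$ and $|\delta|\le\mathcal Ne^{\lambda|t|}/\lambda^2$. Lemma \ref{force}(ii) gives
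\[
\mathcal N\le Ce^{C\lambda\e}\big(\lambda^{-2}+\lambda^{-1}+\e^2\big)\mathcal N .
\]
Choosing first $\lambda$ large and then $\e$ small, we get $\mathcal N=0$.

\medskip
\emph{Part 3.} For planar motions of two charges $\dim_\C\Yc=1$. By Remark \ref{void}, every non circular Kepler ellipse satisfies (A.1) and (A.2), with $\varpi_0=0$.

Cover $\Kc$ by finitely many small balls whose closed doubles lie in $\Dc_e$, and let $p$ belong to one of them. For $p'$ in the double, the Coulomb motion with datum $p'$ can be written as
\[
\big(X'+V't\big)\one+\mathcal R\,y_0(t+t_0).
\]
Here $y_0$ is a planar counterclockwise Kepler motion with its pericenter on the positive real axis at time $0$, and $\mathcal R\in SO(3)$. All of $X',V',\mathcal R,t_0,y_0$ can be chosen continuous in $p'$. Let $\mathcal T_{p'}$ be the map of Subsection \ref{end} for the reference orbit $y_0$.

Given $(U,\eta)\in\mathcal C$, take the curve \eqref{ans}. Shift it in time by $t_0$, rotate it by $\mathcal R$, apply the Lorentz boost of velocity $V'$, and translate it by $X'$. Let $\Delta(p',U,\eta)$ be the datum of the resulting curve. The map $\Delta$ is continuous. On bounded sets Lorentz and Galilei boosts differ by $O(\e^2)$, so $|\Delta-p'|\le C\e$. Hence
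\[
(p',U,\eta)\mapsto\big(p+p'-\Delta(p',U,\eta),\ \mathcal T_{p'}(U,\eta)\big)
\]
maps $\{|p'-p|\le C\e\}\times\mathcal C$ continuously into itself.

At a fixed point, the curve \eqref{ans} solves \eqref{WF}, and its Poincar\'e transform is a solution with datum $p$. After enlarging $B_0$, this solution belongs to the class of part 2. So it is the solution of part 1.

The angle $\Theta$ is determined by the solution. Indeed, in a frame where the motion is bounded, $2\pi/\omega$ is the least period of $|q|$, and $2\pi+\Theta$ is the angle swept by $q$ in one such period. A limit of fixed points is a fixed point, so $\Theta$ is continuous in $p$.

It remains to prove \eqref{prec}. We work in the frame of \eqref{ans}, and now write $r=|q|$. Since $\ddot x$ is Lipschitz, \eqref{LW} can be expanded in $\e$ to second order with a remainder $O(\e^3)$. The result of this expansion is classical \cite{Dar20}, \cite[\S65]{LL}. Up to a force $O(\e^3)$, the motion obeys the Euler--Lagrange equations of Darwin's Lagrangian
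\[
\sum_j\Big(\frac{m_j}2|v_j|^2+\frac{\e^2m_j}8|v_j|^4\Big)-\frac\kappa r+\frac{\e^2\kappa}{2r}\Big(v_1\cdot v_2+\frac{(v_1\cdot q)(v_2\cdot q)}{r^2}\Big).
\]
Pass to the canonical momenta. Their sum is $O(\e)$, because $\dot X=O(\e)$. So $q$ and the relative momentum $P$ satisfy, up to $O(\e^3)$, Hamilton's equations for $H+\e^2H_1$, where $H=|P|^2/2\mu+\kappa/r$ and
\[
H_1=-\frac18\big(m_1^{-3}+m_2^{-3}\big)|P|^4+\frac{\kappa}{2m_1m_2r}\Big(2|P|^2-\frac{L^2}{r^2}\Big).
\]
In Delaunay coordinates the argument of the pericenter moves with speed $\e^2\partial_LH_1+O(\e^3)$. In one period the pair $(q,P)$ is rotated by the small angle $\Theta$. Therefore
\[
\Theta=\e^2T_0\,\partial_L\langle H_1\rangle+O(\e^3),
\]
where the mean is taken on the Kepler ellipse and the derivative at fixed energy.

On the ellipse $|P|^2=2\mu(H-\kappa/r)$. The quantities $T_0$ and $\langle r^{-1}\rangle$ depend only on $H$, and
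\[
L^2\langle r^{-3}\rangle=-\mu\kappa\langle r^{-2}\rangle,\qquad \langle r^{-2}\rangle=\frac{2\pi\mu}{LT_0}.
\]
Moreover $\mu^3(m_1^{-3}+m_2^{-3})=1-3\mu/M$. Thus, up to a function of $H$,
\[
\langle H_1\rangle=-\Big[\frac{\kappa^2}{2\mu}\Big(1-\frac{3\mu}M\Big)+\frac{3\kappa^2}{2M}\Big]\langle r^{-2}\rangle=-\frac{\pi\kappa^2}{LT_0}.
\]
Since $|p'-p|\le C\e$, this gives \eqref{prec}.
\end{proof}

\begin{remark}
Suppose that $\Kc\subset\Dc_e$ is connected and that $L$ is not constant on it. By \eqref{prec} and continuity, $\Theta$ takes an interval of values when $c$ is large. If $\Theta/2\pi$ is irrational, the motion is dense on its torus. If it is rational, the torus is resonant, and the motion is periodic and non circular in its rest frame. So both kinds of orbits exist.
\end{remark}

\begin{remark}
The equations are invariant under the scaling $x\to\lambda x$, $t\to\lambda^{3/2}t$, $c\to\lambda^{-1/2}c$. For a fixed value of $c$, Theorem \ref{two} therefore applies to the data $(\lambda x_1,\lambda x_2,\lambda^{-1/2}v_1,\lambda^{-1/2}v_2)$, with $(x_1,x_2,v_1,v_2)\in\Kc$ and $\lambda$ large.
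\end{remark}

\subsection{Pulsating atoms}

Consider a nucleus of charge $Z$ and arbitrary mass, together with $\nu\ge2$ identical electrons of charge $-1$ and mass $m$. Use case (b), with the permutation which fixes the nucleus and permutes the electrons cyclically. Then the nucleus is at the origin, and the electrons are at the points $e^{2\pi ik/\nu}q$, with $q\in\C$. Thus $\dim_\C\Yc=1$, and \eqref{coul} becomes
\begin{equation}\label{ring}
m\ddot q=-(Z-S_\nu)\frac q{|q|^3},\qquad S_\nu=\frac14\sum_{k=1}^{\nu-1}\frac1{\sin(\pi k/\nu)} .
\end{equation}
For $Z>S_\nu$ this is an attractive Kepler problem. Its elliptic solutions are the pulsating rings of the old quantum theory. Theorem \ref{main} and Remark \ref{void} give at once the following result, which includes helium ($Z=\nu=2$).

\begin{theorem}
Let $\nu\ge2$ and $Z>S_\nu$. Fix a compact set of elliptic solutions $q_0(\omega_0t)$ of \eqref{ring}, with $q_0$ of period $2\pi$ and eccentricity in $(0,1)$. For $c$ large, and for each of these solutions, the Wheeler--Feynman equations for the $\nu+1$ charges have a solution in which the nucleus rests at the origin and the electrons are at
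\[
e^{2\pi ik/\nu}\,e^{i\varpi t}\,\hat q(\omega t),\qquad k=1,\dots,\nu .
\]
Here $\hat q$ has period $2\pi$, and $\|\hat q-q_0\|_{C^{2,1}}+|\omega-\omega_0|+|\varpi|\le C/c$.
\end{theorem}

\end{document}
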